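\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\size}{size}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calR}{{\mathcal R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
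\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Partially ample invertible sheaves in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be projective over a noetherian scheme $S$, and let $\LL$ be an
invertible sheaf on $X$. When $S$ has finitely many residue
characteristics, we prove that the fibers on which $\LL$ is $q$-ample are
parametrized by an open set, and that a relative Serre--Fujita vanishing
theorem holds over this set in degrees greater than $q$. In characteristic
zero the proof uses Bernstein's inequality and a height estimate. Over every
other noetherian scheme, openness fails. In particular, we answer Totaro's
question on the openness of $q$-ampleness over $\ZZ$: for each $q\geq1$
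there is an invertible sheaf which is $1$-ample over $\QQ$ but is not
$q$-ample modulo any prime.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Much of the usefulness of ampleness comes from its behavior in families. By
a theorem of Grothendieck, an invertible sheaf which is ample on one fiber of
a proper morphism is relatively ample over a neighborhood of that fiber
\cite[$\mathrm{III}_1$, 4.7.1]{EGA}. This says two things. Ampleness is an
open condition, and Serre vanishing holds with one bound over the whole
neighborhood.

Asking for vanishing only in degrees greater than $q$ leads to partial
ampleness. This was studied by Sommese for semiample sheaves \cite{So}, and
in general in \cite{DPS} and \cite{To}.

\begin{definition}\label{def:qample}
Let $X$ be projective over a noetherian ring $A$, let $\OO_X(1)$ be ample,
and let $q\geq0$. An invertible sheaf $\LL$ on $X$ is \emph{$q$-ample} if
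for every coherent sheaf $\F$ there exists $m_0$ such that
\[
H^i(X,\F\otimes\LL^m)=0,\qquad i>q,\ m\geq m_0.
\]
It is \emph{uniformly $q$-ample} if for every coherent sheaf $\F$ there
exists $\lambda>0$ such that
\[
H^i(X,\F\otimes\LL^m(-j))=0,\qquad i>q,\ j\geq1,\ m\geq\lambda j.
\]
\end{definition}

The first property is called naive $q$-ampleness in \cite{To}. Over a field
of characteristic zero, Totaro proved that both properties are equivalent to
the vanishing of finitely many cohomology groups \cite[\S6]{To}. He deduced
that they are open in flat families with connected fibers in characteristic
zero, and he left open the question whether they are open in families over
$\ZZ$ \cite[\S8]{To}.

The second half of Grothendieck's theorem presents a difficulty even over
$\mathbb C$. Totaro obtains the vanishing for $\LL^m$ by reducing modulo a
prime comparable to $m$. The primes which can be used depend on the fiber, so
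the argument gives no $m_0$ which works for all nearby fibers at once.

Our main result supplies both halves, with no hypothesis of flatness or on
the fibers.

\begin{theorem}\label{th:main}
Let $S$ be a noetherian scheme with finitely many residue characteristics.
Let $\pi\colon X\to S$ be a projective morphism, let $\calH$ be a
$\pi$-ample invertible sheaf, and let $\LL$ be any invertible sheaf on $X$.
\begin{enumerate}
\item\label{main1} The set $U$ of points $s\in S$ such that $\LL_s$ is
$q$-ample on the fiber $X_s$ is open.
\item\label{main2} For every coherent sheaf $\F$ on $X$ there exists
$\lambda>0$ such that
\[
R^i\pi_*(\F\otimes\LL^m\otimes\calH^{-j}\otimes\calN)\vert_U=0
\]
for $i>q$, $j\geq1$, $m\geq\lambda j$, and all invertible sheaves $\calN$
which are nef on the fibers of $\pi$.
\end{enumerate}
\end{theorem}

The hypothesis holds for all noetherian schemes over a field or over a
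discrete valuation ring. When $q=0$, the independence of $\calN$ is Keeler's
form \cite[Theorem~1.5]{Ke} of Fujita's Vanishing Theorem \cite{Fu}, which we
use in the proof. For $q$-ample sheaves on a single variety in characteristic
zero, vanishing with nef twists appears in \cite{La}. A related question of
uniformity in families, for the cohomology of thickenings, is treated in
\cite{BCS}.

Over $\ZZ$ the answer to Totaro's question is negative, and the loss of
positivity can be arbitrarily large.

\begin{theorem}\label{th:example}
For every $r\geq2$ there is a smooth projective scheme $X$ over $\ZZ$, of
relative dimension $2r-1$, with an invertible sheaf $\LL$ which is uniformly
$1$-ample on $X_\QQ$ but is not $(r-1)$-ample on $X_{\FF_p}$ for any prime
$p$.
\end{theorem}

Together these theorems determine all bases over which openness holds.

\begin{theorem}\label{th:bases}
The following are equivalent conditions on a noetherian scheme $S$.
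\begin{enumerate}
\item\label{b1} Only finitely many primes are residue characteristics of $S$.
\item\label{b2} For every $q$, the $q$-ampleness of the fibers is an open
condition in every projective family over $S$.
\item\label{b3} For every $q$, the uniform $q$-ampleness of the fibers is an
open condition in every projective family over $S$.
\end{enumerate}
\end{theorem}

We begin in \S\ref{S:review} with the known results we need and some formal
properties of partial ampleness. These reduce Theorem~\ref{th:main} to
spreading out from the generic fiber over a domain. In characteristic $p$
this is done by a short Frobenius argument in \S\ref{S:charp}.

Most of the work is in characteristic zero. In \S\ref{S:mult} we show that
the points where an integer polynomial has multiplicity comparable to its
degree and logarithmic height lie on a fixed hypersurface. In
\S\ref{S:char0} we show that every point of the base where vanishing fails is
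of this kind. Theorem~\ref{th:main} is proven in \S\ref{S:open}, and the
other two theorems in \S\ref{S:flags}.

All rings are commutative, except for the Weyl algebra in \S\ref{S:char0}.

\section{Partial Ampleness and Regularity}\label{S:review}

In this section $A$ is a noetherian ring, $X$ is projective over $A$ with
ample sheaf $\OO_X(1)$, and $\LL$ is an invertible sheaf on $X$. We write
$H^{>q}(\F)=0$ if $H^i(X,\F)=0$ for all $i>q$. We fix $\nu$ such that
$H^{>\nu}(\F)=0$ for all quasi-coherent $\F$.

We use three results from the literature. Recall that $\F$ is
\emph{$c$-regular} if $H^i(X,\F(c-i))=0$ for $i>0$.

\begin{theorem}\label{th:fujita} {\upshape\cite[Theorem~1.5]{Ke}}
For every coherent sheaf $\F$ there exists $l_0$ such that
$H^{>0}(\F(l)\otimes\calN)=0$ for $l\geq l_0$ and all invertible sheaves
$\calN$ which are nef on the fibers.\qed
\end{theorem}

\begin{proposition}\label{prop:regular} {\upshape\cite[Proposition~4.9]{Ke}}
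Let $\OO_X(1)$ be very ample and let $\F$ be $c$-regular. For $l\geq c$, the
sheaf $\F$ is $l$-regular, $\F(l)$ is globally generated, and
$H^0(\F(l))\otimes H^0(\OO_X(1))\to H^0(\F(l+1))$ is surjective.\qed
\end{proposition}

\begin{theorem}\label{th:totaro} {\upshape\cite[\S6]{To}}
On an integral projective scheme over a field of characteristic zero, every
$q$-ample invertible sheaf is uniformly $q$-ample.\qed
\end{theorem}

Every coherent sheaf $\F$ fits into an exact sequence
\begin{equation}\label{eq:resolution}
\E_\nu\to\dots\to\E_0\to\F\to0,\qquad
\E_k=\OO_X(-c_k)^{\oplus a_k},\quad c_k\geq0.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $\calM$ be invertible. If $H^{>q}(\calM(-c_k))=0$ for all $k$ in
\eqref{eq:resolution}, then $H^{>q}(\F\otimes\calM)=0$.
\end{lemma}
\begin{proof}
Break \eqref{eq:resolution} into short exact sequences. For $i>q$ the
connecting maps embed $H^i(\F\otimes\calM)$ in a cohomology group of degree
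$i+\nu+1$, which is zero.
\end{proof}

\begin{proposition}\label{prop:reductions}\leavevmode
\begin{enumerate}
\item\label{r1} It suffices to test $q$-ampleness on the sheaves
$\F=\OO_X(-j)$, $j\geq0$, and uniform $q$-ampleness on $\F=\OO_X$. Neither
property changes if $\OO_X(1)$ is replaced by a positive power.
\item\label{r2} Both properties pass to closed subschemes. Each holds on $X$
if it holds on the reduced irreducible components of $X$.
\item\label{r3} Both properties are preserved by localizing $A$, and hence
pass to the fibers. Over a field they are unaffected by field extension.
\item\label{r4} Let $X$ be flat over $A$ and let $\calM$ be invertible. If
$H^{>q}(\calM)=0$, then the same holds after any base change. Thus both
properties are preserved by base change to a noetherian ring.
\end{enumerate}
\end{proposition}
\begin{proof}
The first claim of \eqref{r1} follows from Lemma~\ref{lem:shift}. For the
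second, apply the definition for $\OO_X(c)$ to the sheaves $\F(b)$,
$0\leq b<c$; the other direction is clear. For \eqref{r2}, note that a
coherent sheaf has a finite filtration whose quotients are sheaves on the
reduced components. Part \eqref{r3} follows from \eqref{r1}, \eqref{r2} and
flat base change. In \eqref{r4}, a \v Cech complex of $\calM$ is a bounded
complex of flat modules which is exact in degrees greater than $q$, and it
remains so after tensoring.
\end{proof}

Nef twists may be added at no cost.

\begin{proposition}\label{prop:nef}
Let $\LL$ be uniformly $q$-ample and let $\F$ be coherent. There exists
$\lambda$ such that $H^{>q}(\F\otimes\calN\otimes\LL^m(-j))=0$ for $j\geq1$,
$m\geq\lambda j$, and all invertible sheaves $\calN$ which are nef on the
fibers.
\end{proposition}
\begin{proof}
As in Proposition~\ref{prop:reductions}\eqref{r1}, we may assume that
$\OO_X(1)$ is very ample. Let $\G$ be $c$-regular. By
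Proposition~\ref{prop:regular}, generators of $H^0(\G(c))$ define a
surjection $\OO_X(-c)^{\oplus a}\to\G$ which is surjective on sections in all
degrees $l\geq c$. The long exact sequence shows that its kernel is
$c'$-regular, where $c'$ depends only on $c$ and the regularity of $\OO_X$.

By Theorem~\ref{th:fujita}, the sheaves $\F\otimes\calN$ are all
$c_0$-regular for one $c_0\geq0$. Hence they have resolutions
\eqref{eq:resolution} in which the $c_k$ do not depend on $\calN$. Now apply
Lemma~\ref{lem:shift}.
\end{proof}

The next proposition lets us work on one stratum of the base at a time.
Compare \cite[Proposition~4.7]{Ke} for $q=0$.

\begin{proposition}\label{prop:strata}
Let $B_1,\dots,B_t$ be localizations of quotients of $A$ such that every
closed point of $\Spec A$ lies in some $\Spec B_l$. If $\LL$ is $q$-ample
(resp.\ uniformly $q$-ample) on each $X\times_AB_l$, then it is so on $X$.
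\end{proposition}
\begin{proof}
Let $\F$ be coherent and let $B$ be one of the $B_l$. The sheaves
$\mathcal T_k=\mathcal{T}\!\mathit{or}_k^A(\F,B)$ are coherent on
$X\times_AB$. For invertible $\calM$ there is a spectral sequence
\[
H^a(X\times_AB,\mathcal T_k\otimes\calM)\Longrightarrow
H^{a-k}\bigl(R\Gamma(X,\F\otimes\calM)\otimes^{\mathbf L}_AB\bigr).
\]
Only terms with $a>q$ and $k<\nu$ contribute in total degree greater than
$q$. So there exists $m_0$ (resp.\ $\lambda$) such that the abutment vanishes
in these degrees for every $B_l$, when $\calM=\LL^m$ with $m\geq m_0$
(resp.\ $\calM=\LL^m(-j)$ with $j\geq1$, $m\geq\lambda j$).

Suppose that for such an $\calM$, the largest $i$ with
$H^i(\F\otimes\calM)\neq0$ exceeds $q$. The abutment in degree $i$ is
$H^i(\F\otimes\calM)\otimes_AB$. Its vanishing for every $B_l$ contradicts
Nakayama's Lemma.
\end{proof}

\begin{corollary}\label{cor:generization}
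The set of $s\in\Spec A$ such that $\LL_s$ is $q$-ample is stable under
generization.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:strata} with $B_1=k(s)$, the sheaf $\LL$ is
$q$-ample over the local ring of $s$. Now use
Proposition~\ref{prop:reductions}\eqref{r3}.
\end{proof}

\section{Spreading out I}\label{S:charp}

In this section we treat positive characteristic. Combining Frobenius with
resolutions such as \eqref{eq:resolution} is an idea of Arapura \cite{Ar},
also used in \cite{To}. Here we apply it to a whole interval of exponents at
once.

\begin{proposition}\label{prop:charp}
Let $A$ be a domain, finitely generated over $\FF_p$, and let $X$ be
projective over $A$. If $\LL$ is $q$-ample on the generic fiber, then there
exists non-zero $g\in A$ such that $\LL$ is uniformly $q$-ample on
$X\times_AA_g$.
\end{proposition}
\begin{proof}
The absolute Frobenius $\Phi\colon X\to X$ is finite. Choose resolutions
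\eqref{eq:resolution} of the finitely many sheaves $\Phi_*(\LL^a(b))$,
$0\leq a,b<p$, and let $C$ bound all the $c_k$ which occur. These resolutions
remain valid after inverting an element of $A$.

Say that $V(m,J)$ holds if $H^{>q}(\LL^m(-j))=0$ for $0\leq j\leq J$. Given
$0\leq j\leq pJ$, write $j=pj'-b$ with $0\leq b<p$ and $0\leq j'\leq J$. The
projection formula gives isomorphisms of groups
\[
H^i(X,\LL^{pm+a}(-j))\cong
H^i\bigl(X,\LL^m(-j')\otimes\Phi_*(\LL^a(b))\bigr).
\]
Thus by Lemma~\ref{lem:shift},
\begin{equation}\label{eq:recursion}
V(m,J+C)\implies V(pm+a,pJ),\qquad 0\leq a<p.
\end{equation}

Choose $m_0\geq1$ such that $V(m,2C+1)$ holds on the generic fiber for
$m\geq m_0$. For $m_0\leq m<pm_0$, this involves finitely many finitely
generated $A$-modules. So after inverting some $g\neq0$, it holds on $X$ in
this range. Since $p(p^e+C)\geq p^{e+1}+2C$, induction on $e$ and
\eqref{eq:recursion} give $V(m,p^e+2C)$ for $p^em_0\leq m<p^{e+1}m_0$.
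Hence $H^{>q}(\LL^m(-j))=0$ for $j\geq1$ and $m\geq pm_0j$, as desired.
\end{proof}

\section{Points of High Multiplicity}\label{S:mult}

We now prove the arithmetic lemma needed in \S\ref{S:char0}. It is a
qualitative form of the one-factor case of Faltings' Product Theorem
\cite{Fa}. We give a direct proof by elimination.

For non-zero $P\in\ZZ[y_1,\dots,y_d]$, let $|P|$ be the sum of the absolute
values of its coefficients, and set
\[
\size P=\deg P+\log|P|.
\]
The Mahler measure $\mathrm M$ is multiplicative and satisfies
\begin{equation}\label{eq:mahler}
1\leq\mathrm M(P)\leq|P|\leq2^{d\deg P}\mathrm M(P)
\end{equation}
\cite[\S1.6]{BG}. In particular, a divisor of $P$ in $\ZZ[y_1,\dots,y_d]$ has
size $O(\size P)$.

\begin{lemma}\label{lem:mult}
Let $d\geq1$ and $C>0$. There exists non-zero $G\in\ZZ[y_1,\dots,y_d]$ with
the following property. If $\mu$ is a positive integer and some non-zero
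$P\in\ZZ[y_1,\dots,y_d]$ with $\size P\leq C\mu$ has multiplicity at least
$\mu$ at a point $s\in\Qb^d$, then $G(s)=0$.
\end{lemma}
\begin{proof}
We proceed by induction on $d$. All implied constants depend only on $C$ and
$d$. By \eqref{eq:mahler}, we may discard the irreducible factors of $P$
which do not vanish at $s$.

Suppose that an irreducible factor $Q$ occurs in $P$ with exponent greater
than $\mu/2$. Then $\deg Q$ and $\log\mathrm M(Q)$ are $O(1)$. There are
finitely many such $Q$, and we make them all factors of $G$.

Now suppose that every exponent is at most $\mu/2$. Consider the integer
polynomials
\[
\frac1{e!}\frac{\partial^eP}{\partial y_l^e},\qquad
1\leq l\leq d,\quad 1\leq e\leq\mu/2.
\]
They have size $O(\mu)$, and multiplicity at least $\mu/2$ at $s$. If $Q$ has
exponent $e$ and $\partial Q/\partial y_l\neq0$, then $Q$ does not divide the
corresponding polynomial. So the linear combinations which share a factor
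with $P$ are described by at most $\deg P$ proper subspaces of the space of
coefficients. Hence some combination $P'$ with coefficients in
$\{0,\dots,\deg P\}$ is coprime to $P$ over $\QQ$. It has size $O(\mu)$. If
$d=1$ this is impossible, since $P$ and $P'$ both vanish at $s$, and we are
done.

Let $d>1$. The polynomials $y_d^\mu-\alpha$, $\alpha\in\ZZ$, are pairwise
coprime. So we may multiply $P$ and $P'$ by two of them, with
$\alpha=O(\mu)$, and keep $P$ and $P'$ coprime and of size $O(\mu)$. Both now
have degree at least $\mu$ in $y_d$. The resultant
\[
R=\Res_{y_d}(P,P')\in\ZZ[y_1,\dots,y_{d-1}]
\]
is non-zero, and the Sylvester determinant shows that $\size R=O(\mu^2)$.

We claim that $R$ has multiplicity at least $\mu^2/2$ at the projection $s'$
of $s$. Restricting to lines through $s'$, it suffices to show the following.
If $F_1(\tau,z)$ and $F_2(\tau,z)$ have multiplicities at least $a_1$ and
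$a_2$ at the origin, then their resultant in $z$, formed with degrees
$n_1\geq a_1$ and $n_2\geq a_2$, is divisible by $\tau^{a_1a_2}$. This is a
closed condition on the coefficients, so we may take $F_1,F_2$ general. As
$n_i\geq a_i$, their leading coefficients do not vanish at $\tau=0$. The
order of the resultant is then the sum of the intersection numbers of the two
curves at the points of $\tau=0$, and the origin contributes at least
$a_1a_2$.

By induction, $s'$ is a zero of a fixed non-zero polynomial, which we take as
the last factor of $G$.
\end{proof}

\section{Spreading out II}\label{S:char0}

The goal of this section is the analogue of Proposition~\ref{prop:charp} in
characteristic zero.

\begin{proposition}\label{prop:char0}
Let $A$ be a domain, finitely generated over $\QQ$, and let $X$ be projective
over $A$. If $\LL$ is $q$-ample on the generic fiber, then there exists
non-zero $g\in A$ such that $\LL$ is uniformly $q$-ample on $X\times_AA_g$.
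\end{proposition}

We first make some reductions. By Noether normalization, $A$ is finite over a
polynomial ring $\QQ[y]=\QQ[y_1,\dots,y_d]$. Regarding $X$ as a scheme over
$\QQ[y]$ does not change its generic fiber. So we may assume that
$A=\QQ[y]_g$, and we are free to invert finitely many more elements.

We argue by induction on the dimension $n$ of the generic fiber. If this
fiber is empty or $n=0$, then $X$ is affine after localizing, and there is
nothing to prove. So let $n\geq1$. By
Proposition~\ref{prop:reductions}\eqref{r2} and generic flatness, we may
assume that $X$ is integral and flat over $A$. If $d=0$, the proposition is
Theorem~\ref{th:totaro}, so let $d\geq1$.

Let $K$ be the function field of $X$. Choose $x_1,\dots,x_n\in K$ which
together with the $y_l$ form a transcendence basis over $\QQ$. The
derivations $\partial/\partial x_i$ and $\partial/\partial y_l$ extend
uniquely to $K$, and they commute. Write $\LL\cong\OO_X(E)$ for a Cartier
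divisor $E$. We regard sheaves of the form $\OO_X(E)$ as subsheaves of $K$.

\begin{lemma}\label{lem:operators}
There is an effective Cartier divisor $D$, with $\OO_X(D)$ a very ample power
of $\OO_X(1)$, such that each of the operators
\[
x_i,\quad y_l,\quad\partial/\partial x_i,\quad\partial/\partial y_l
\]
maps $\OO_X(mE+jD)$ into $\OO_X(mE+(j+1)D)$ for all $m,j\in\ZZ$.
\end{lemma}
\begin{proof}
Choose the divisor $D_0$ of a non-zero section of a power of $\OO_X(1)$ such
that outside $D_0$, the divisor $E$ is zero, the $x_i$ are regular, and the
derivations preserve $\OO_X$. Take a finite affine cover on which $E$ and
$D_0$ have equations $u$ and $v$. Let $\partial$ be one of the derivations.
It factors through the coherent sheaf $\Omega_{X/\QQ}$, so it maps $\OO_X$
into $\OO_X(cD_0)$ for large $c$. The functions $x_i$, $\partial u/u$ and
$\partial v/v$ are regular outside $D_0$, so they too are sections of
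$\OO_X(cD_0)$ for large $c$. Set $D=cD_0$. The claim follows from
\[
\partial(au^{-m}v^{-cj})=
\Bigl(\partial a-ma\frac{\partial u}u-cja\frac{\partial v}v\Bigr)
u^{-m}v^{-cj}.\qedhere
\]
\end{proof}

\begin{notation}\label{notation:M}
We replace $\OO_X(1)$ by $\OO_X(D)$. The generic fiber of $D$ has dimension
$n-1$, so by induction we may assume that $\LL\vert_D$ is uniformly
$q$-ample. For a positive integer $m$, which we omit from the notation, set
\[
M_j=H^{q+1}(X,\OO_X(mE+jD)).
\]
Let $\iota\colon M_j\to M_{j+1}$ be induced by the inclusion of sheaves. In
the rest of this section, all constants are independent of $m$.
\end{notation}

\begin{lemma}\label{lem:range}
There exists $\lambda\geq1$ such that for $m\geq3\lambda$,
$k=\lfloor m/3\lambda\rfloor$, and all $j\geq-3k$,
\begin{enumerate}
\item\label{g1} $H^{>q+1}(\OO_X(mE+jD))=0$,
\item\label{g2} $\iota\colon M_j\to M_{j+1}$ is surjective, and
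\item\label{g3} $M_j$ is a torsion $A$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:nef} on $D$, with $\calN$ a non-negative power of
$\OO_D(D)$. For large $\lambda$ we get $H^{>q}(\OO_D(mE+jD))=0$ for all
$j\geq-3k$. Thus
\[
H^i(\OO_X(mE+jD))\to H^i(\OO_X(mE+(j+1)D))
\]
is surjective for $i=q+1$ and injective for $i>q+1$. This gives \eqref{g2},
and \eqref{g1} follows by Serre vanishing. Increasing $\lambda$, we may
assume by Theorem~\ref{th:totaro} on the generic fiber that $M_{-3k}$ is
torsion. Then \eqref{g3} follows from \eqref{g2}.
\end{proof}

We keep this $\lambda$ and $k$. We must show that $\Supp M_{-k}$ lies on a
hypersurface which does not depend on $m$. The first step is that wherever
$M_{-k}$ is non-zero, $M_{-3k}$ is large. The argument is Joseph's proof of
Bernstein's inequality (see \cite{Be} and \cite[Chapter~9]{Co}), applied to a
chain of surjections in place of a filtered module. Differentiation along the
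base of a family is familiar from \cite{EKL}.

\begin{lemma}\label{lem:bernstein}
Let $s\in\Qb^d$ be a point of $\Supp M_{-k}$. Let $\ell$ be a line through
$s$ in $\mathbb A^d_{\Qb}$ whose generic point is not in $\Supp M_{-3k}$.
Then
\[
\dim_{\Qb}(M_{-3k}\otimes_A\OO_{\ell,s})\geq\binom{k+2n+2}{2n+2}^{1/2}.
\]
\end{lemma}
\begin{proof}
For $j\geq-3k$, set $N_j=M_j\otimes_A\OO_{\ell,s}$. These are finite
dimensional vector spaces, the maps $\iota\colon N_j\to N_{j+1}$ are
surjective, and $N_{-k}\neq0$.

Let $\delta$ be a non-zero $\Qb$-linear combination of the
$\partial/\partial y_l$ in the direction of $\ell$. Choose an affine linear
function $\tau$ of $y$ with $\tau(s)=0$ and $\delta\tau=1$. Let $W$ be the
Weyl algebra over $\Qb$ on the generators
\[
x_1,\dots,x_n,\tau,\quad
\partial/\partial x_1,\dots,\partial/\partial x_n,\delta,
\]
and let $W_a$ be the span of the products of at most $a$ generators. The
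algebra $W$ acts on $K\otimes_\QQ\Qb$. By Lemma~\ref{lem:operators}, each
$P\in W_a$ gives a map of sheaves of abelian groups, and hence a map
\[
M_j\otimes_\QQ\Qb\to M_{j+a}\otimes_\QQ\Qb.
\]
These maps respect sums and products and commute with $\iota$. The element
$1\in W_a$ acts as $\iota^a$.

The ideal of $\ell$ is generated by affine linear functions which commute
with $W$, so the maps descend to the restrictions of the $M_j$ to $\ell$. The
space $N_j$ is the summand of this restriction on which $\tau$ is nilpotent.
Every generator preserves these summands, since it commutes with $\tau$ or
satisfies $\tau^{e+1}\delta=\delta\tau^{e+1}-(e+1)\tau^e$. Thus each
$P\in W_a$ induces maps $N_j\to N_{j+a}$.

Say that $P\in W_a$ is \emph{null in degree $a$} if it induces the zero map
$N_{-3k}\to N_{-3k+a}$. Since $\iota$ is surjective and commutes with $P$,
such a $P$ also induces the zero map on $N_{-3k+1}$. Hence for any generator
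$\theta$, the commutator $\theta P-P\theta$ is null in degree $a+1$.

Suppose that a non-zero $P\in W_k$ is null in degree $k$. Commutators with
the generators act on the leading symbol of $P$ as partial derivatives, up to
sign. As the characteristic is zero, some sequence of $a\leq k$ commutators
turns $P$ into a non-zero constant. So the surjection
$\iota^{k+a}\colon N_{-3k}\to N_{-2k+a}$ is zero. Then $N_{-k}=0$, a
contradiction.

Therefore $W_k\to\Hom(N_{-3k},N_{-2k})$ is injective. Since
$\dim N_{-2k}\leq\dim N_{-3k}$ and $\dim W_k=\binom{k+2n+2}{2n+2}$, the lemma
follows.
\end{proof}

The second step is an upper bound of the same order.

\begin{lemma}\label{lem:determinant}
For large $m$ there exists non-zero $\Delta\in\ZZ[y]$, with
$\size\Delta=O(m^{n+1})$, which lies in the zeroth Fitting ideal of
$M_{-3k}$.
\end{lemma}
\begin{proof}
Fix $c>0$ such that $E'=E+cD$ is very ample, and fix sections
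$z_0,\dots,z_t\in K$ which generate $\OO_X(D)$. Set $\G=\OO_X(mE-3kD)$ and
$b=(c+2)m$. The Koszul complex on $z_0^b,\dots,z_t^b$ is an exact sequence
\[
0\to\G\to\G(bD)^{\oplus(t+1)}\to\G(2bD)^{\oplus\binom{t+1}2}\to\dots
\to\G((t+1)bD)\to0.
\]
Each term after $\G$ is a sum of sheaves $\OO_X(mE'+jD)$ with $m\leq j=O(m)$.
For large $m$ these have no higher cohomology, by Theorem~\ref{th:fujita}. So
their modules of sections form a complex
\[
C^0\to C^1\to\dots\to C^t
\]
which computes $H^*(X,\G)$. As $X$ is flat over $A$, the $C^i$ are finitely
generated projective modules. By Lemma~\ref{lem:range}\eqref{g1}, the module
of cycles $Z\subset C^{q+1}$ is a direct summand, say of rank $\rho$. The
differential $\phi\colon C^q\to Z$ has cokernel $M_{-3k}$, which is torsion,
so $\phi$ has rank $\rho$. If $\rho=0$, take $\Delta=1$. Otherwise, for any
linear maps $A^\rho\to C^q$ and $C^{q+1}\to A^\rho$, the determinant of
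\begin{equation}\label{eq:composite}
A^\rho\to C^q\xrightarrow{\ \phi\ }Z\subset C^{q+1}\to A^\rho
\end{equation}
lies in the Fitting ideal. It remains to choose these maps so that the
determinant is non-zero and small.

The $A$-algebra $\bigoplus_{a,j\geq0}H^0(\OO_X(aE'+jD))$ is finitely
generated, since it is the section ring of an ample invertible sheaf on
$\PP(\OO_X(E')\oplus\OO_X(D))$. Its part of degree zero is finite over $A$.
So there is a finite set $\Sigma\subset K$, containing the $z_i$, such that
each $H^0(\OO_X(aE'+jD))$ is spanned over $A$ by certain products of at most
$a+j+1$ elements of $\Sigma$. Thus each summand of $C^q$ and of $C^{q+1}$ is
spanned by products of at most $e$ elements of $\Sigma$, where $e=O(m)$.
Enlarging $e$ by $b$, we may assume that the non-zero components of the image
under $\phi$ of each such generator of $C^q$ are, up to sign, also products
of at most $e$ elements.

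Fix a basis of $K$ over $\QQ(x,y)$ which contains $1$. Fix non-zero
$h\in\ZZ[x,y]$ such that for each $f\in\Sigma$, the matrix of multiplication
by $hf$ has entries in $\ZZ[x,y]$. If $f$ is a product of at most $e$
elements of $\Sigma$, then the coordinates of $h^ef$ are entries of a product
of $e$ matrices from a fixed finite set. So they lie in $\ZZ[x,y]$, and those
which are non-zero have size $O(m)$. There are $O(m^n)$ monomials in
$x_1,\dots,x_n$ of degree $O(m)$. Multiplying by $h^e$ and taking the
coefficients of these monomials therefore defines an injective $A$-linear map
\[
\psi\colon C^{q+1}\to A^w,\qquad w=O(m^n).
\]

On our generators of $C^q$, the map $\psi\circ\phi$ is given by a matrix of
rank $\rho\leq w$, whose non-zero entries lie in $\ZZ[y]$ and have size
$O(m)$. Let $\Delta$ be a non-zero $\rho\times\rho$ minor. It is a
determinant of the form \eqref{eq:composite}, and
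\[
\size\Delta\leq\log\rho!+\rho\cdot O(m)=O(m^{n+1}).\qedhere
\]
\end{proof}

We can now finish the proof of Proposition~\ref{prop:char0}.

\begin{proof}
Let $m$ be large and let $s\in\Qb^d$ be a point of $\Supp M_{-k}$. Let $\ell$
be a general line through $s$. It satisfies the hypothesis of
Lemma~\ref{lem:bernstein}, because $M_{-3k}$ is torsion. Fitting ideals
commute with base change, so $\Delta\vert_\ell$ vanishes at $s$ to order at
least the length of $M_{-3k}\otimes_A\OO_{\ell,s}$. By
Lemma~\ref{lem:bernstein}, the multiplicity of $\Delta$ at $s$ is therefore
at least $\epsilon m^{n+1}$, where $\epsilon>0$ depends only on $n$ and
$\lambda$.

On the other hand, $\size\Delta=O(m^{n+1})$. So Lemma~\ref{lem:mult} gives a
non-zero $G\in\ZZ[y]$, independent of $m$ and $s$, with $G(s)=0$. After
inverting $G$, we have $M_{-k}=0$ for all large $m$. By
Lemma~\ref{lem:range},
\[
H^{>q}(\LL^m(-j))=0,\qquad j\leq\lfloor m/3\lambda\rfloor,
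\]
for all large $m$. Thus $\LL$ is uniformly $q$-ample by
Proposition~\ref{prop:reductions}\eqref{r1}.
\end{proof}

\section{Generalization of Grothendieck's Theorem}\label{S:open}

We first remove the hypothesis of finite type from the previous results.

\begin{proposition}\label{prop:generic}
Let $A$ be a noetherian domain with finitely many residue characteristics,
and let $X$ be projective over $A$. If $\LL$ is $q$-ample on the generic
fiber, then there exists non-zero $g\in A$ such that $X\times_AA_g$ is flat
over $A_g$ and $\LL$ is uniformly $q$-ample on it.
\end{proposition}
\begin{proof}
If $A$ has characteristic zero, invert the finitely many primes which are not
units. Thus $A$ contains a prime field. The scheme $X$ and the sheaves $\LL$
and $\OO_X(1)$ descend to a projective scheme $X_0$ over a subalgebra
$A_0\subset A$, finitely generated over this field, with $\OO_{X_0}(1)$ ample
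\cite[$\mathrm{IV}_3$, \S8]{EGA}. By
Proposition~\ref{prop:reductions}\eqref{r3}, the descended sheaf is $q$-ample
on the generic fiber of $X_0$. After inverting a non-zero element of $A_0$,
it is uniformly $q$-ample on $X_0$ by Proposition~\ref{prop:charp} or
\ref{prop:char0}, and $X_0$ is flat. Now apply
Proposition~\ref{prop:reductions}\eqref{r4}.
\end{proof}

We turn to the proof of Theorem~\ref{th:main}.

\begin{proof}
Let $T\subset S$ be an integral closed subscheme which meets $U$. By
Corollary~\ref{cor:generization}, the generic point of $T$ lies in $U$. By
Propositions~\ref{prop:generic} and \ref{prop:reductions}\eqref{r3}, the set
$U$ contains a non-empty open subset of $T$. Since this holds for every such
$T$, the set $U$ is open \cite[$0_{\mathrm{III}}$, 9.2.6]{EGA}. This proves
\eqref{main1}.

For \eqref{main2}, cover $U$ by finitely many affine open sets. So we may
assume that $S=U=\Spec A$, and we take $\OO_X(1)=\calH$. By noetherian
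induction and Proposition~\ref{prop:generic}, the scheme $S$ is a finite
union of subschemes $\Spec(A/\mathfrak p)_g$ over which $X$ is flat and $\LL$
is uniformly $q$-ample. Then $\LL$ is uniformly $q$-ample on $X$ by
Proposition~\ref{prop:strata}, and Proposition~\ref{prop:nef} completes the
proof.
\end{proof}

In particular, we obtain a fiberwise criterion and a bound which is valid on
all fibers.

\begin{corollary}\label{cor:fiberwise}
Let $A$ be a noetherian ring with finitely many residue characteristics, let
$X$ be projective over $A$, and let $\LL$ be an invertible sheaf on $X$. The
following are equivalent.
\begin{enumerate}
\item\label{f1} $\LL_s$ is $q$-ample for every closed point $s\in\Spec A$.
\item\label{f2} $\LL$ is $q$-ample on $X$.
\item\label{f3} $\LL$ is uniformly $q$-ample on $X$.
\item\label{f4} There exists $\lambda$ such that $H^i(X_s,\LL_s^m(-j))=0$ for
$i>q$, $j\geq1$, $m\geq\lambda j$, and all $s\in\Spec A$.
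\end{enumerate}
\end{corollary}
\begin{proof}
The implications \eqref{f3} $\implies$ \eqref{f2} $\implies$ \eqref{f1} and
\eqref{f4} $\implies$ \eqref{f1} follow from the definitions and
Proposition~\ref{prop:reductions}. If \eqref{f1} holds, then $U=\Spec A$ by
Corollary~\ref{cor:generization}, and Theorem~\ref{th:main} gives \eqref{f3}.
For \eqref{f4}, apply Proposition~\ref{prop:reductions}\eqref{r4} over each
of the finitely many strata in the preceding proof.
\end{proof}

\section{Flag varieties over the integers}\label{S:flags}

Finally, we show that the hypothesis on $S$ in Theorem~\ref{th:main} is
needed. Our examples are flag varieties of points and lines. Additional
cohomology on the flag threefold in characteristic $p$ was computed by
Griffith \cite{Gr}, and Ottem used this threefold to show that Kodaira
vanishing fails for $q$-ample sheaves \cite{Ot}. We need only the following
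standard fact about truncated symmetric powers.

\begin{lemma}\label{lem:socle}
Let $\E$ be a locally free sheaf of rank $r$ on a scheme over $\FF_p$, and
let $Q$ be a power of $p$. There is a surjection
$\Sym^{r(Q-1)}\E\to(\det\E)^{Q-1}$.
\end{lemma}
\begin{proof}
Divide $\Sym\E$ by the ideal generated by the $Q$-th powers of the local
sections of $\E$. For a local basis $e_1,\dots,e_r$, this ideal is
$(e_1^Q,\dots,e_r^Q)$. So the quotient in degree $r(Q-1)$ is invertible, with
basis $(e_1\cdots e_r)^{Q-1}$. A change of basis acts on it through a
character of $\mathrm{GL}_r$. This character is a power of the determinant,
and scalar matrices show that the power is $Q-1$.
\end{proof}

We now prove Theorem~\ref{th:example}.

\begin{proof}
On $\PP=\PP^r_\ZZ$, define $\calR$ by the Euler sequence
\[
0\to\calR\to V\otimes\OO_\PP\to\OO_\PP(1)\to0,\qquad V=\ZZ^{r+1}.
\]
Thus $\calR$ has rank $r$ and $\det\calR\cong\OO_\PP(-1)$. Let
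$f\colon X=\Proj\Sym\calR\to\PP$, with tautological sheaf $\mathcal T$. For
$a\geq0$ and all $l$,
\[
H^i(X,\mathcal T^a\otimes f^*\OO_\PP(l))=H^i(\PP,(\Sym^a\calR)(l)),
\]
and the same holds over any field. Set
\[
\LL=\mathcal T^r\otimes f^*\OO_\PP(1),\qquad
\OO_X(1)=\mathcal T\otimes f^*\OO_\PP(2).
\]
The second sheaf is ample because $\calR(1)$ is globally generated.

Over $\QQ$, the derivation which extends $V\otimes\OO_\PP\to\OO_\PP(1)$ gives
exact sequences
\[
0\to\Sym^a\calR\to\Sym^aV\otimes\OO_\PP\to\Sym^{a-1}V\otimes\OO_\PP(1)\to0.
\]
Indeed, locally the last map is differentiation with respect to one variable
of a polynomial ring. Hence $H^{>1}((\Sym^a\calR)(l))=0$ for $a,l\geq0$.
Taking $a=rm-j$ and $l=m-2j$, we get $H^{>1}(\LL^m(-j))=0$ for $j\geq1$ and
$m\geq2j$. So $\LL$ is uniformly $1$-ample on $X_\QQ$.

Over $\FF_p$, let $m=p^e-1$. By Lemma~\ref{lem:socle} there is a surjection
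\[
(\Sym^{rm}\calR)(m-r-1)\to\OO_\PP(-r-1).
\]
The functor $H^r(\PP^r_{\FF_p},-)$ is right exact, so
\[
H^r(X_{\FF_p},f^*\OO_\PP(-r-1)\otimes\LL^m)\neq0.
\]
As this holds for all $e$, the sheaf $\LL$ is not $(r-1)$-ample on
$X_{\FF_p}$.
\end{proof}

\begin{remark}
Openness over $\ZZ$ fails for smooth families of relative dimension $n$
whenever $0<q<n-1$. Take the example with $r=2$ and the sheaf
$\LL\boxtimes\OO(-1)\boxtimes\OO(1)$ on $X\times\PP^{q-1}\times\PP^{n-q-2}$.
By the K\"unneth formula it is uniformly $q$-ample over $\QQ$, and is not
$q$-ample modulo any prime.
\end{remark}

It remains to prove Theorem~\ref{th:bases}.

\begin{proof}
That \eqref{b1} implies \eqref{b2} is Theorem~\ref{th:main}. By
Corollary~\ref{cor:fiberwise} over the residue fields, \eqref{b2} and
\eqref{b3} concern the same subsets of $S$.

Assume \eqref{b2}, and pull back the example of Theorem~\ref{th:example} to
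$S$. By Proposition~\ref{prop:reductions}\eqref{r3}, the sheaf fails to be
$1$-ample exactly over the points of positive characteristic. So these points
form a closed set. This set has finitely many generic points, and a point of
characteristic $p$ specializes only to points of characteristic $p$. Thus
\eqref{b1} holds.
\end{proof}

\begin{remark}
The example does not decide whether Corollary~\ref{cor:fiberwise} holds over
$\ZZ$, since there every closed fiber is assumed to be $q$-ample. We do not
know the answer.
\end{remark}

\end{document}
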